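\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

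\title[Crossed Product Equivalence by a Change of Generators]{Crossed Product Equivalence of Quantum Automorphism Groups by a Change of Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brannan, Elzinga, Harris, and Yamashita proved that, for a C$^\ast$-algebra $B$ of dimension $N$, two crossed products by a finite Abelian group turn $\cO(\Aut^+(B))$ into a matrix algebra over $\cO(S_N^+)$.
We give a short proof that uses only the defining relations and the invariance of the Haar state.
The isomorphism comes from multiplying each generator by a single group element.
The argument also lowers the size of the matrices to the square of the least common multiple of the block sizes of $B$.
\end{abstract}
\maketitle

\section{Introduction}

To a finite-dimensional C$^\ast$-algebra $B = \bigoplus_{r=1}^m M_{n_r}$ with its Plancherel trace one attaches a compact quantum group $\Aut^+(B)$, its \emph{quantum automorphism group} \cite{Wan98,Ban99}.
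For $B = \bC^N$ this is the \emph{quantum permutation group} $S_N^+$.
The representation category of $\Aut^+(B)$ depends only on $N = \dim B$ \cite{DV10}, and the main theorem of Brannan, Elzinga, Harris, and Yamashita \cite[Theorem A]{BEHY} gives a counterpart of this fact for the Hopf $\ast$-algebras $\cO(\Aut^+(B))$ with their Haar traces.
They apply it to residual finite-dimensionality, Connes embeddability, and strong $1$-boundedness.

The purpose of this note is to give an elementary proof of that theorem, in the following form.

\begin{theoremAlph}[Corollary \ref{cor:double}]\label{THA}
Let $B = \bigoplus_{r=1}^m M_{n_r}$ have dimension $N$, and let $\ell$ be any common multiple of $n_1, \dots, n_m$.
For a suitable Abelian group $\Gamma$ of order $k = \ell^2$ and suitable trace-preserving actions $\alpha$ and $\beta$ of $\Gamma$, there is a trace-preserving $\ast$-isomorphism
\[
\bigl(\cO(\Aut^+(B)) \rtimes_\alpha \Gamma\bigr) \rtimes_\beta \Gamma \cong M_k \otimes \cO(S_N^+).
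\]
The same is true with $\Aut^+(B)$ and $S_N^+$ exchanged, and with the reduced C$^\ast$-algebras or the von Neumann algebras in place of $\cO$.
\end{theoremAlph}

With $d = n_1 \cdots n_m$, the choices $\ell = d^2$ and $\ell = d$ give the two values $k = d^4$ and $k = d^2$ obtained in \cite{BEHY}.
The choice $\ell = \lcm(n_1, \dots, n_m)$ can be much smaller: for $B = M_n^{\oplus m}$ it gives $k = n^2$ instead of $n^{2m}$.

We know of two earlier proofs, both in \cite{BEHY}.
The first extends work of Banica, Bichon, and Curran \cite{BBC11}, which covers $B = M_n$.
It twists $S_N^+$ by a dual $2$-cocycle, recognizes the result as $\Aut^+(B)$ by means of its fusion rules \cite{Ban99,Mro15}, and then applies a crossed product theorem for cocycle deformations.
The second starts from the monoidal equivalence of \cite{DV10} and represents its linking algebra using unitary error bases.

Our proof needs no cocycles, fusion rules, monoidal equivalence, or error bases.
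The idea is already visible for $B = M_n$.
In the basis $e_{i,a} = E_{i,i+a}$, with $i, a \in \bZ_n$, the product reads
\[
e_{i,a}\, e_{j,b} = \delta_{i+a,j}\, e_{i,a+b}.
\]
Replacing $\delta_{i+a,j}$ by $\delta_{i,j}$ gives the commutative algebra $\bC^{n^2}$.
The defining relations of the two quantum groups therefore differ only by shifts of indices.
In a crossed product these shifts are implemented by unitaries, and absorbing the unitaries into the generators turns one presentation into the other.

\begin{theoremAlph}[Propositions \ref{prop:iso} and \ref{prop:trace}]\label{THB}
Let $B$, $N$, and $\ell$ be as above.
An Abelian group $\Gamma$ of order $\ell^2$ acts on $\cO(S_N^+)$ and on $\cO(\Aut^+(B))$ by permuting generators, preserving the Haar traces, and multiplying each generator by a suitable element of $\Gamma$ defines a trace-preserving $\ast$-isomorphism
\[
\cO(S_N^+) \rtimes \Gamma \cong \cO(\Aut^+(B)) \rtimes \Gamma.
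\]
\end{theoremAlph}

An isomorphism of this shape, for a group of order $d^4$, appears in \cite[Section 3]{BEHY}.
As in that paper, Theorem \ref{THA} then follows by Takesaki--Takai duality.

The device behind Theorem \ref{THB} has several precedents.
Inserting a degree-dependent automorphism into a product is the twist of Artin, Tate, and Van den Bergh \cite{ATV91} and Zhang \cite{Zha96}.
Bichon, Neshveyev, and Yamashita \cite{BNY16} realize such a twist of a Hopf algebra inside a crossed product, by multiplying each homogeneous element by its degree.
Our substitution is theirs, applied to a grading that need not be cocentral and to an action by translations.
Huang, Nguyen, Ure, Vashaw, Veerapen, and Wang \cite{HNUVVW1,HNUVVW2} describe the effect of Zhang twists on Manin's universal quantum groups of connected graded algebras.
Sch\"afer and Tobolski \cite{ST26} compare a crossed product quantum set with the one for the trivial action, and obtain a quantum isomorphism between them.
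Finally, the use of a common multiple of the block sizes is familiar from constructions with error bases, cf.~\cite{BGH20,Ver22}.
None of these results is used below.
Our contribution is to observe that this kind of twist, written in matrix units, proves Theorem \ref{THA} directly, traces included.

\subsection{Outline of the Paper}

Section \ref{sec:prelim} fixes the presentation of $\cO(\Aut^+(B))$ and proves two standard lemmas.
Section \ref{sec:iso} carries out the change of generators, compares the traces, and deduces Theorem \ref{THA}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Quantum Automorphism Groups}

The \emph{Plancherel trace} $\psi$ of $B$ is the normalized trace of the left regular representation; on the block $M_{n_r}$ it equals $\frac{n_r}{N} \Tr$.
We give $B$ the inner product $\psi(b^* c)$.

Let $\cC$ be a unital $\ast$-algebra and $(e_x)_{x \in X}$ a basis of $B$.
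An element $u \in \End(B) \otimes \cC$ with matrix entries $u_{x,y} \in \cC$ determines the linear map
\[
\rho_u \colon B \to B \otimes \cC, \qquad \rho_u(e_y) = \sum_{x} e_x \otimes u_{x,y}.
\]

\begin{definition}[\cite{Wan98,Ban99}]
We call $u$ a \emph{quantum automorphism} of $B$ if $u$ is unitary and $\rho_u$ is unital and multiplicative.
The algebra $\cO(\Aut^+(B))$ is the universal unital $\ast$-algebra generated by the entries of a quantum automorphism of $B$.
\end{definition}

This is Banica's presentation \cite[Lemma 1.2 and Theorem 1.1]{Ban99}, taken before C$^\ast$-completion; see \cite{DK94} for the equivalence of the two settings.
We only use the basic facts that come with it.
The algebra $\cO(\Aut^+(B))$ is the Hopf $\ast$-algebra of a compact quantum group of Kac type, with coproduct $\Delta(u_{x,y}) = \sum_v u_{x,v} \otimes u_{v,y}$.
It thus has a tracial state $h$, the \emph{Haar trace}, with
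\[
(h \otimes \id)\Delta = h(\cdot)1 = (\id \otimes h)\Delta.
\]
Moreover $\rho_u$ is $\ast$-preserving, so the algebra is spanned by the monomials
\[
u_{\bx,\by} = u_{x_1,y_1} \cdots u_{x_s,y_s} \qquad (s \geq 0, \ \bx, \by \in X^s).
\]

We apply linear maps to matrices entry by entry.
For fixed $s$, put $U = (u_{\bx,\by})_{\bx,\by \in X^s}$ and $P = h(U)$.
Then the invariance of $h$ reads
\begin{equation}\label{eq:haar}
P U = P = U P.
\end{equation}
It implies that $h$ is preserved by left and right translations, cf.~\cite[Section 6.2]{BEHY}.

\begin{lemma}\label{lem:translation}
If $S$ and $T$ are $\ast$-automorphisms of $B$, then $u \mapsto S u T$ defines an $h$-preserving $\ast$-automorphism $\lambda_{S,T}$ of $\cO(\Aut^+(B))$.
\end{lemma}

\begin{proof}
The maps $S$ and $T$ preserve $\psi$, so they are unitary, and $\rho_{SuT} = (S \otimes \id) \rho_u T$.
Hence $SuT$ is a quantum automorphism, and $\lambda_{S,T}$ exists by universality.
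Its inverse is $\lambda_{S^{-1},T^{-1}}$.
Applying $\lambda_{S,\id}$ to $UP = P$ gives $S^{\otimes s} P = P$, and applying $\lambda_{\id,T}$ to $PU = P$ gives $P T^{\otimes s} = P$.
Therefore $h(\lambda_{S,T}(U)) = S^{\otimes s} P T^{\otimes s} = P$.
\end{proof}

\subsection{Crossed Products}

Let $\alpha$ be a trace-preserving action of a finite Abelian group $\Gamma$ on a unital tracial $\ast$-algebra $(\cA, h)$.
The crossed product $\cA \rtimes_\alpha \Gamma = \bigoplus_{\gamma} \cA z_\gamma$ is the universal $\ast$-algebra generated by $\cA$ and a unitary representation $z$ of $\Gamma$ with $z_\gamma f z_\gamma^* = \alpha_\gamma(f)$ for $f \in \cA$.
Its trace, and the trace-preserving \emph{dual action} of $\hat\Gamma$, are given by
\[
\tau(f z_\gamma) = \delta_{\gamma,0}\, h(f), \qquad \hat\alpha_\omega(f z_\gamma) = \omega(\gamma) f z_\gamma \quad (\omega \in \hat\Gamma).
\]
We need the finite case of Takesaki--Takai duality.

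\begin{lemma}[cf.~\cite{Tak75}]\label{lem:takai}
The tracial $\ast$-algebra $(\cA \rtimes_\alpha \Gamma) \rtimes_{\hat\alpha} \hat\Gamma$ is isomorphic to $(M_{|\Gamma|} \otimes \cA, \tr \otimes h)$, where $\tr$ is the normalized trace.
\end{lemma}

\begin{proof}
Let $w_\omega$ be the unitaries implementing $\hat\alpha$, and index the matrix units by $\Gamma$.
The assignments
\[
f \mapsto \sum_\mu E_{\mu,\mu} \otimes \alpha_{-\mu}(f), \qquad
z_\gamma \mapsto \sum_\mu E_{\mu+\gamma,\mu} \otimes 1, \qquad
w_\omega \mapsto \sum_\mu \omega(\mu) E_{\mu,\mu} \otimes 1
\]
respect the relations, so they define a $\ast$-homomorphism.
With $p_\mu = |\Gamma|^{-1} \sum_\omega \overline{\omega(\mu)} w_\omega$, its domain is $\bigoplus_{\gamma,\mu} \cA z_\gamma p_\mu$, and
\[
f z_\gamma p_\mu \mapsto E_{\mu+\gamma,\mu} \otimes \alpha_{-\mu-\gamma}(f).
\]
The map is thus bijective, and both of these elements have trace $\delta_{\gamma,0}\, h(f)/|\Gamma|$.
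\end{proof}

\section{Isomorphisms from a Change of Generators}
\label{sec:iso}

Fix an Abelian group $H$ of order $\ell$ that has, for each $r$, a direct summand $H_r$ of order $n_r$, and fix projections $H \to H_r$.
Different summands may overlap.
For instance, let $H$ be the product of the groups $\bZ_p$ over the prime factors $p$ of $\ell$, counted with multiplicity, and let $H_r$ be a subproduct of order $n_r$.
When $\ell = d$ one can simply take $H = \prod_r \bZ_{n_r}$.

Let $I_r$ be a copy of the set $H_r$, and put
\[
I = \coprod_r I_r, \qquad X = \coprod_r I_r \times H_r, \qquad \Gamma = H \times H.
\]
The whole group $H$ acts on $I$: for $i \in I_r$ and $g \in H$, we write $i + g$ for the translate of $i$ by the projection of $g$ to $H_r$.
For $x = (i,a) \in X$ we write
\[
|x| = a, \qquad g \cdot x = (i+g, a).
\]

Let $V$ be the $N$-dimensional vector space with basis $(e_x)_{x \in X}$.
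For $t \in \{0,1\}$, let $B_t$ be $V$ with the $\ast$-algebra structure
\begin{equation}\label{eq:product}
e_{i,a}\, e_{j,b} = \delta_{i+ta,j}\, e_{i,a+b}, \qquad e_{i,a}^* = e_{i+ta,-a}.
\end{equation}
Here and below, a term with a vanishing Kronecker symbol is read as zero.
Since $H_r$ acts freely and transitively on $I_r$, the map $e_{i,a} \mapsto E_{i,i+a}$ identifies $B_1$ with $B$.
The algebra $B_0$ is a direct sum of the commutative group algebras $\bC[H_r]$, one for each $i \in I$, so $B_0 \cong \bC^N$.

In both algebras the unit is $\sum_i e_{i,0}$, and the Plancherel trace is $\psi(e_{i,a}) = \delta_{a,0}\, n_r/N$ for $i \in I_r$.
They therefore induce the same inner product on $V$: the basis is orthogonal, and $\|e_{i,a}\|^2 = n_r/N$.
They also share the $\ast$-automorphisms
\[
L_g\, e_x = e_{g \cdot x} \quad (g \in H), \qquad K_\chi\, e_x = \chi(|x|)\, e_x \quad (\chi \in \hat H).
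\]

Put $\cA_t = \cO(\Aut^+(B_t))$, so that $\cA_0 \cong \cO(S_N^+)$ and $\cA_1 \cong \cO(\Aut^+(B))$.
We denote their generating matrices by $u$ and $q$ respectively.
Lemma \ref{lem:translation}, with $S = L_{-g}$ and $T = L_{g'}$, gives trace-preserving actions of $\Gamma$ on both algebras:
\[
\alpha_{g,g'}(u_{x,y}) = u_{g \cdot x,\, g' \cdot y}, \qquad \alpha_{g,g'}(q_{x,y}) = q_{g \cdot x,\, g' \cdot y}.
\]

\subsection{The Change of Generators}

\begin{proposition}\label{prop:iso}
There is a $\ast$-isomorphism $\cA_0 \rtimes_\alpha \Gamma \cong \cA_1 \rtimes_\alpha \Gamma$ that fixes every $z_\gamma$ and under which
\begin{equation}\label{eq:subst}
u_{x,y} = q_{x,y}\, z_{|x|,|y|} \qquad (x, y \in X).
\end{equation}
\end{proposition}

\begin{proof}
The algebra $\cA_t \rtimes_\alpha \Gamma$ is universally generated by a unitary representation $z$ of $\Gamma$ and the entries of a quantum automorphism $v$ of $B_t$ that is \emph{covariant}, meaning that
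\[
z_{g,g'}\, v_{x,y} = v_{g \cdot x,\, g' \cdot y}\, z_{g,g'}.
\]
So let $z$ be a unitary representation of $\Gamma$ in any unital $\ast$-algebra $\cC$, and for the duration of this proof let $u, q \in \End(V) \otimes \cC$ be any two matrices related by \eqref{eq:subst}.
Since $\Gamma$ is Abelian and $|g \cdot x| = |x|$, one of them is covariant if and only if the other is.
Assume that they are.
We show that $u$ is a quantum automorphism of $B_0$ if and only if $q$ is one of $B_1$.
The universal properties then give mutually inverse $\ast$-homomorphisms.

\emph{Unitarity.}
By covariance,
\[
u_{(i,a),y} = z_{a,0}\; q_{(i-a,a),y}\; z_{0,|y|}.
\]
Thus $u = D \Pi q D'$, where $D$ and $D'$ are diagonal with unitary entries and $\Pi e_{i,a} = e_{i+a,a}$.
These three matrices are unitary, because the basis is orthogonal and $\Pi$ permutes basis vectors of equal length.
Hence $u$ is unitary if and only if $q$ is.

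\emph{Unitality.}
For every $x \in X$ we have
\[
\sum_{j \in I} u_{x,(j,0)} - \delta_{|x|,0} = \Bigl( \sum_{j \in I} q_{x,(j,0)} - \delta_{|x|,0} \Bigr) z_{|x|,0}.
\]
The left side and the bracket are the coefficients of $e_x$ in $\rho_u(1) - 1$ and $\rho_q(1) - 1$.
Hence $\rho_u$ is unital if and only if $\rho_q$ is.

\emph{Multiplicativity.}
Let $(i,c), (j,b), (j',b') \in X$ with $i \in I_r$.
Substituting \eqref{eq:subst} and moving $z_{a,b}$ to the right, we get
\begin{multline*}
\sum_{a \in H_r} u_{(i,a),(j,b)}\, u_{(i,c-a),(j',b')} - \delta_{j,j'}\, u_{(i,c),(j,b+b')} \\
= \Bigl( \sum_{a \in H_r} q_{(i,a),(j,b)}\, q_{(i+a,c-a),(j'+b,b')} - \delta_{j,j'}\, q_{(i,c),(j,b+b')} \Bigr) z_{c,b+b'}.
\end{multline*}
By \eqref{eq:product}, the left side and the bracket are the coefficients of $e_{i,c}$ in
\begin{align*}
\rho_u(e_{j,b})\, \rho_u(e_{j',b'}) - \rho_u(e_{j,b}\, e_{j',b'}) &\in B_0 \otimes \cC, \\
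\rho_q(e_{j,b})\, \rho_q(e_{j'+b,b'}) - \rho_q(e_{j,b}\, e_{j'+b,b'}) &\in B_1 \otimes \cC,
\end{align*}
respectively.
As $(j',b')$ runs over $X$, so does $(j'+b,b')$.
Hence $\rho_u$ is multiplicative on $B_0$ if and only if $\rho_q$ is multiplicative on $B_1$.
\end{proof}

\subsection{Comparison of the Traces}

We now identify the two crossed products by Proposition \ref{prop:iso}.
The resulting algebra carries two traces $\tau_0$ and $\tau_1$, induced by the Haar traces $h_0$ of $\cA_0$ and $h_1$ of $\cA_1$.
We compare them by adapting the usual proof that the Haar state is unique.

\begin{proposition}\label{prop:trace}
We have $\tau_0 = \tau_1$.
\end{proposition}

\begin{proof}
Fix $s \geq 0$.
For $\bx \in X^s$ put $|\bx| = |x_1| + \dots + |x_s|$ and
\[
\theta\bx = \bigl(x_1,\ |x_1| \cdot x_2,\ \dots,\ (|x_1| + \dots + |x_{s-1}|) \cdot x_s\bigr).
\]
The map $\theta$ leaves $|x_1|, \dots, |x_s|$ unchanged, so it is a permutation of $X^s$, inverted by the opposite shifts.
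Consider the matrices $U = (u_{\bx,\by})$ and $Q = (q_{\theta\bx,\theta\by})$, and put $P_0 = h_0(U)$ and $P_1 = h_1(Q)$.
The rows and columns of $Q$ have been relabelled by the same permutation, so \eqref{eq:haar} gives
\[
P_0 U = P_0, \qquad Q P_1 = P_1.
\]
Substituting \eqref{eq:subst} in a monomial and moving the group elements to the right, we also get
\begin{equation}\label{eq:words}
U_{\bx,\by} = Q_{\bx,\by}\, z_{|\bx|,|\by|}.
\end{equation}

The automorphisms $\lambda_{K_\chi,K_{\chi'}}$ of $\cA_0$ and $\cA_1$ multiply $U_{\bx,\by}$ and $Q_{\bx,\by}$ by $\chi(|\bx|)\chi'(|\by|)$.
By Lemma \ref{lem:translation}, the $(\bx,\by)$ entries of $P_0$ and $P_1$ therefore vanish unless $|\bx| = |\by| = 0$.
Together with \eqref{eq:words}, this shows that
\[
\tau_1(U z_\gamma) = \delta_{\gamma,0}\, P_1 \quad (\gamma \in \Gamma), \qquad \tau_0(Q) = P_0.
\]
Consequently
\[
P_0 = \tau_1(P_0 U) = P_0 P_1 = \tau_0(Q P_1) = P_1,
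\]
and so $\tau_1(U z_\gamma) = \delta_{\gamma,0}\, P_0 = \tau_0(U z_\gamma)$.
As $s$ and $\gamma$ vary, the entries of $U z_\gamma$ span the crossed product.
\end{proof}

This proves Theorem \ref{THB}.

\subsection{Iterated Crossed Products}

Let $\beta$ be the dual action on $\cA_0 \rtimes_\alpha \Gamma$, regarded as an action on $\cA_1 \rtimes_\alpha \Gamma$.
By \eqref{eq:subst}, it is given by
\[
\beta_\omega(z_\gamma) = \omega(\gamma)\, z_\gamma, \qquad \beta_\omega(q_{x,y}) = \overline{\omega(|x|,|y|)}\; q_{x,y} \qquad (\omega \in \hat\Gamma).
\]
We make it an action of $\Gamma$ by choosing an isomorphism $\Gamma \cong \hat\Gamma$.

\begin{corollary}\label{cor:double}
The action $\beta$ preserves the trace, and there is a trace-preserving $\ast$-isomorphism
\[
\bigl(\cO(\Aut^+(B)) \rtimes_\alpha \Gamma\bigr) \rtimes_\beta \Gamma \cong M_{\ell^2} \otimes \cO(S_N^+).
\]
The analogous statement holds with the two quantum groups exchanged.
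Both isomorphisms extend to the reduced C$^\ast$-algebras and to the von Neumann algebras.
\end{corollary}

\begin{proof}
By Propositions \ref{prop:iso} and \ref{prop:trace}, the action $\beta$ preserves $\tau_1 = \tau_0$, and the left side is the tracial $\ast$-algebra $(\cA_0 \rtimes_\alpha \Gamma) \rtimes_{\hat\alpha} \hat\Gamma$.
Lemma \ref{lem:takai} identifies this with $M_{\ell^2} \otimes \cA_0$.
For the exchanged statement, start from the dual action on $\cA_1 \rtimes_\alpha \Gamma$ instead.

Trace-preserving $\ast$-isomorphisms are unitarily implemented on the GNS spaces, so all the actions and isomorphisms above extend to the norm closures and the weak closures.
The GNS representation of a crossed product is the regular representation induced from the GNS representation of the base algebra.
These closures are therefore the corresponding crossed products of the reduced C$^\ast$-algebras and of the von Neumann algebras.
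\end{proof}

\begin{remark}
For $H = \prod_r \bZ_{n_r}$ we get $\Gamma \cong \prod_r \bZ_{n_r}^2$, which is the group in \cite[Section 6]{BEHY}.
Replacing $H$ by $H \times H$ gives the acting group of \cite[Section 3]{BEHY}.
Both versions of the original theorem are thus recovered with the same groups.
\end{remark}

\begin{remark}
Following the generators through the proof of Lemma \ref{lem:takai}, we obtain the trace-preserving embedding
\[
\cO(\Aut^+(B)) \hookrightarrow M_{\ell^2} \otimes \cO(S_N^+), \qquad
q_{x,y} \mapsto \sum_{\mu \in \Gamma} E_{\mu,\, \mu + (|x|,|y|)} \otimes \alpha_{-\mu}(u_{x,y}).
\]
Since $\cO(S_N^+)$ is residually finite-dimensional \cite{BCF20}, this recovers the same property for $\cO(\Aut^+(B))$, first proved in \cite{BEHY}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ATV91}
M.~Artin, J.~Tate, and M.~Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. \textbf{106} (1991), 335--388.

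\bibitem{Ban99}
T.~Banica, \emph{Symmetries of a generic coaction}, Math. Ann. \textbf{314} (1999), no.~4, 763--780.

\bibitem{BBC11}
T.~Banica, J.~Bichon, and S.~Curran, \emph{Quantum automorphisms of twisted group algebras and free hypergeometric laws}, Proc. Amer. Math. Soc. \textbf{139} (2011), no.~11, 3961--3971.

\bibitem{BNY16}
J.~Bichon, S.~Neshveyev, and M.~Yamashita, \emph{Graded twisting of categories and quantum groups by group actions}, Ann. Inst. Fourier (Grenoble) \textbf{66} (2016), no.~6, 2299--2338.

\bibitem{BCF20}
M.~Brannan, A.~Chirvasitu, and A.~Freslon, \emph{Topological generation and matrix models for quantum reflection groups}, Adv. Math. \textbf{363} (2020), 106982.

\bibitem{BEHY}
M.~Brannan, F.~Elzinga, S.~J.~Harris, and M.~Yamashita, \emph{Crossed product equivalence of quantum automorphism groups of finite dimensional C$^\ast$-algebras}, Int. Math. Res. Not. IMRN (2023), no.~20, 17749--17787, arXiv:2202.04714.

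\bibitem{BGH20}
M.~Brannan, P.~Ganesan, and S.~J.~Harris, \emph{The quantum-to-classical graph homomorphism game} (2020), arXiv:2009.07229.

\bibitem{DV10}
A.~De Rijdt and N.~Vander Vennet, \emph{Actions of monoidally equivalent compact quantum groups and applications to probabilistic boundaries}, Ann. Inst. Fourier (Grenoble) \textbf{60} (2010), no.~1, 169--216.

\bibitem{DK94}
M.~S.~Dijkhuizen and T.~H.~Koornwinder, \emph{CQG algebras: a direct algebraic approach to compact quantum groups}, Lett. Math. Phys. \textbf{32} (1994), 315--330.

\bibitem{HNUVVW1}
H.~Huang, V.~C.~Nguyen, C.~Ure, K.~B.~Vashaw, P.~Veerapen, and X.~Wang, \emph{Twisting of graded quantum groups and solutions to the quantum Yang--Baxter equation} (2021), arXiv:2109.11585.

\bibitem{HNUVVW2}
H.~Huang, V.~C.~Nguyen, C.~Ure, K.~B.~Vashaw, P.~Veerapen, and X.~Wang, \emph{Twisting Manin's universal quantum groups and comodule algebras} (2022), arXiv:2209.11621.

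\bibitem{Mro15}
C.~Mrozinski, \emph{Quantum automorphism groups and $SO(3)$-deformations}, J. Pure Appl. Algebra \textbf{219} (2015), no.~1, 1--32.

\bibitem{ST26}
B.~Sch\"afer and M.~Tobolski, \emph{Voltage quantum graphs and a Gross--Tucker theorem for quantum graphs} (2026), arXiv:2602.20996.

\bibitem{Tak75}
H.~Takai, \emph{On a duality for crossed products of C$^\ast$-algebras}, J. Funct. Anal. \textbf{19} (1975), 25--39.

\bibitem{Ver22}
D.~Verdon, \emph{Entanglement-invertible channels} (2022), arXiv:2204.04493.

\bibitem{Wan98}
S.~Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. \textbf{195} (1998), no.~1, 195--211.

\bibitem{Zha96}
J.~J.~Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. (3) \textbf{72} (1996), no.~2, 281--311.

\end{thebibliography}

\end{document}
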